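\documentclass{amsart}
\usepackage[english]{babel}
\usepackage{amssymb, amsfonts, amsmath, amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\ext}{\mathrm{ext}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\tilM}{\widetilde{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm_intro}{Theorem}
\newtheorem{cor_intro}[thm_intro]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[lemma]{Remark}

\begin{document}

\title[The annihilator of the cup product]{The annihilator of the cup product\\ in bounded cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bucher and Frigerio proved that, on an $n$-manifold with a bounded straightening, the bounded classes obtained by integrating bounded $n$-forms annihilate every real bounded class of positive degree. We show that, once straight simplices are allowed to be real chains, these volume classes are exactly the classes of degree $n$ which annihilate bounded cohomology in positive degrees with arbitrary Banach coefficients. We then prove that, for every acylindrically hyperbolic group and in every degree $n\geq 2$, the classes with this property contain a copy of $\ell^\infty$, and that the annihilator of the real cup product contains a second copy of $\ell^\infty$ whose non-zero elements cannot be approximated by them. In particular, for non-abelian free groups and hyperbolic surface groups the annihilator is infinite dimensional in all degrees $n\geq 2$. This was known in degrees $2$ and $3$.
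\end{abstract}

\maketitle

\section{Introduction}
Let $\Gamma$ be a group, and let $H^\bullet_b(\Gamma)$ be its real bounded cohomology, endowed with the Gromov seminorm. The \emph{annihilator of the cup product} in degree $n$ is the space $\Ann^n(\Gamma)$ of those $\alpha\in H^n_b(\Gamma)$ such that $\alpha\cup\beta=0$ for every real bounded class $\beta$ of positive degree. Monod and Zhou~\cite{MZ} have recently shown that the bounded cohomology of the free group $F_2$ is infinite dimensional in every degree $n\geq 2$, and that it contains classes of degree $2$ none of whose powers vanish. The product is thus far from trivial, and one would like to know how large its annihilator is, and where its elements come from.

A geometric source of such elements was found by Bucher and Frigerio~\cite[Theorem 1]{BF}. Suppose that $\Gamma$ is the fundamental group of a Riemannian $n$-manifold $M$ with a bounded straightening. Then each bounded $n$-form $\omega$ on $M$ has a \emph{volume class} $[\omega]_b\in H^n_b(\Gamma)$, and their theorem states that $[\omega]_b\in \Ann^n(\Gamma)$. This only concerns the degree $n=\dim M$, and it leaves open whether there are other annihilating classes in that degree.

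In order to address both points we allow coefficients. For $d\geq 1$, let $\Ann^n_d(\Gamma)$ be the space of those $\alpha\in H^n_b(\Gamma)$ such that
$$
\alpha\cup\beta=0\quad \text{in}\ H^{n+k}_b(\Gamma;V)
$$
for every Banach $\Gamma$-module $V$, every $k\geq d$ and every $\beta\in H^k_b(\Gamma;V)$. Since $H^1_b(\Gamma)=0$, we have
$$
\Ann^n_1(\Gamma)\subseteq \Ann^n_2(\Gamma)\subseteq \Ann^n(\Gamma)\ .
$$
Our main result is the following.

\begin{thm_intro}\label{main:thm}
Let $\Gamma$ be an acylindrically hyperbolic group, and let $n\geq 2$. There exist bounded linear maps $\Phi\colon \ell^\infty\to \Ann^n_1(\Gamma)$ and $\Psi\colon \ell^\infty\to \Ann^n_2(\Gamma)$ such that
$$
\|\Phi(t)\|\geq \frac{\|t\|_\infty}{4\cdot n!}\qquad\text{and}\qquad \|\Psi(t)-\alpha\|\geq \frac{\|t\|_\infty}{4\cdot n!}
$$
for every $t\in\ell^\infty$ and every $\alpha\in\Ann^n_1(\Gamma)$.
\end{thm_intro}

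The link with volume classes is given by the next theorem, which extends the result of Bucher and Frigerio to arbitrary coefficients and provides a converse. In a \emph{real} straightening the straight simplices are replaced by real chains (see Section~\ref{str:sec}); every bounded straightening in the sense of~\cite{BF} gives a bounded real straightening.

\begin{thm_intro}\label{volume:thm}
Let $M$ be a connected Riemannian $n$-manifold, $n\geq 2$, which admits a bounded straightening, and let $\Gamma=\pi_1(M)$. A class $\alpha\in H^n_b(\Gamma)$ belongs to $\Ann^n_1(\Gamma)$ if and only if $\alpha=[\omega]_b$ for some bounded $n$-form $\omega$ and some bounded real straightening on $M$.
\end{thm_intro}

Thus the classes $\Phi(t)$ behave like volume classes, although their degree is unrelated to any dimension, while the non-zero classes $\Psi(t)$ are of a new kind. Fundamental groups of closed negatively curved manifolds are non-elementary hyperbolic, so we obtain:

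\begin{cor_intro}
Let $M$ be a closed negatively curved manifold of dimension at least $2$. Then $\Ann^n(\pi_1(M))$ is infinite dimensional for every $n\geq 2$. For $n=\dim M$ it contains a copy of $\ell^\infty$ which meets only in $0$ the closed span of all the volume classes of all the bounded straightenings of $M$.
\end{cor_intro}

Most earlier vanishing theorems involve a factor of degree $2$. For free groups, products of Brooks classes were shown to vanish by Bucher and Monod~\cite{BM18} and, for non-self-overlapping words, by Heuer~\cite{Heuer}. Amontova and Bucher~\cite{AB} then placed the Brooks classes and Heuer's decomposable classes in the annihilator; see also~\cite{FF,Hofmann}. For closed negatively curved manifolds, Marasco~\cite{Marasco} did the same for the classes of exact $2$-forms, and Frigerio and Milizia~\cite{FM} computed the product of two classes which both come from closed forms of degree at least $3$. In degree $2$, the existence of $\Phi$ is close to the results of Hull and Osin~\cite{HO} on $H^2_b(\Gamma;\ell^1(\Gamma))$.

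In degree $3$, Bucher and Frigerio applied their theorem to the volume classes of geometrically infinite hyperbolic $3$-manifolds (see e.g.~\cite{Soma}), and deduced that the annihilator is infinite dimensional for free groups and surface groups~\cite[Corollary 4]{BF}. To our knowledge, no non-zero annihilating class of degree at least $4$ was known for these groups. Theorem~\ref{main:thm} covers the whole range of degrees:

\begin{cor_intro}
Let $\Gamma$ be a non-abelian free group, or the fundamental group of a closed hyperbolic surface. For every $n\geq 2$, the space $\Ann^n(\Gamma)$ is infinite dimensional, even modulo the classes of seminorm zero.
\end{cor_intro}

The classes of~\cite{MZ} are inflated from quotient groups, and that construction does not tell whether any of them lies in the annihilator. Our proof is independent of it. We start from counting quasimorphisms, and raise the degree one step at a time by an explicit suspension, which reads labels along the nested brackets of a word. The resulting cocycles are detected by chains made of random words.

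We do not obtain a complete description of $\Ann^n(\Gamma)$. In particular, we do not know whether $\Ann^n(F_2)=\Ann^n_2(F_2)$, nor whether real chains are really needed in Theorem~\ref{volume:thm}.

\subsection*{Plan of the paper}
Section~\ref{bc:sec} describes $\Ann^n_d(\Gamma)$ in terms of cochains with summable values, and Section~\ref{str:sec} contains the proof of Theorem~\ref{volume:thm}. In Section~\ref{words:sec} we explain how cochains on words give cochains on groups. The suspension is constructed in Section~\ref{susp:sec}, and Theorem~\ref{main:thm} is proved in Section~\ref{proof:sec}.

\section{Bounded cohomology}\label{bc:sec}

\subsection{Bounded cohomology with coefficients}
A Banach $\Gamma$-module is a real Banach space $V$ on which $\Gamma$ acts by linear isometries. We denote by $C^k(\Gamma;V)$ the space of equivariant maps $\Gamma^{k+1}\to V$, with the homogeneous differential $\delta$, and by $C^k_b(\Gamma;V)$ the subspace of bounded maps, with the supremum norm. These complexes compute $H^\bullet(\Gamma;V)$ and $H^\bullet_b(\Gamma;V)$, and every bounded class has an alternating representative~\cite{Frigerio,Monod}. The product of a real $n$-cochain $a$ and a $k$-cochain $b$ is
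$$
(a\cup b)(x_0,\dots,x_{n+k})=a(x_0,\dots,x_n)\, b(x_n,\dots,x_{n+k})\ .
$$
All chains have real coefficients, and carry the $\ell^1$-norm unless otherwise stated.

\subsection{Summable classes}
For $j\geq -1$ we set $L_j=L_j(\Gamma)=\ell^1(\Gamma^{j+1})$, so that $L_{-1}=\R$. Let $\partial\colon L_j\to L_{j-1}$ be the simplicial boundary. For $j=0$ this is the sum of the coefficients, which we also denote by $\eps$. The maps $\partial$ and $\eps$ act on cochains by postcomposition.

\begin{defn}
A class $\alpha\in H^n_b(\Gamma)$ is \emph{$d$-summable} if there are cochains $a_j\in C^{n+j}_b(\Gamma;L_j)$, $0\leq j\leq d$, such that
$$
a_d=0\ ,\qquad \delta a_j=\partial a_{j+1}\quad (0\leq j<d)\ ,\qquad \alpha=[\eps a_0]\ .
$$
\end{defn}

Thus the $1$-summable classes form the image of $H^n_b(\Gamma;\ell^1(\Gamma))$ under $\eps$. One half of the next statement iterates the coning argument of~\cite[Section 4]{BF}. The other half is an instance of dimension shifting (compare~\cite[Section 10.3]{Monod}).

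\begin{prop}\label{summable:prop}
For every group $\Gamma$, the space $\Ann^n_d(\Gamma)$ consists exactly of the $d$-summable classes of degree $n$.
\end{prop}

\begin{proof}
Let $a_0,\dots,a_d$ be as in the definition, and let $b\in C^k_b(\Gamma;V)$ be a cocycle, $k\geq d$. For $y\in\Gamma^{j+1}$, $-1\leq j<d$, consider the non-equivariant cochain $b_y=b(y,\cdot)$ of degree $k-j-1$, and extend this notation to $y\in L_j$ by linearity and continuity. For $j\geq 0$, the equation $\delta b=0$ gives $\delta b_y=(-1)^jb_{\partial y}$. If $u\in C^m_b(\Gamma;L_j)$, then
$$
\{u\}(x_0,\dots,x_{m+k-j-1})=b_{u(x_0,\dots,x_m)}(x_m,\dots,x_{m+k-j-1})
$$
defines an equivariant cochain of norm at most $\|u\|\,\|b\|$. By the Leibniz rule, $\delta\{u\}=\{\delta u\}+(-1)^{m+j}\{\partial u\}$ for $j\geq 0$. Hence
$$
\delta\{a_j\}=\{\partial a_{j+1}\}+(-1)^n\{\partial a_j\}\qquad (0\leq j<d)\ .
$$
Since $\{\partial a_0\}=\eps a_0\cup b$ and $\{\partial a_d\}=0$, we get $[\eps a_0]\cup[b]=0$.

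Conversely, let $[a]\in\Ann^n_d(\Gamma)$. Let $\iota_j\in C^j_b(\Gamma;L_j)$ send each tuple to itself, so that $\delta\iota_j=\partial\iota_{j+1}$. The cochains $a_j=(-1)^{nj}a\cup\iota_j$ satisfy $\eps a_0=a$ and $\delta a_j=\partial a_{j+1}$. Now $\partial\iota_d$ is a bounded $d$-cocycle with values in the Banach module $V=\ker(\partial\colon L_{d-1}\to L_{d-2})$. Therefore $\delta a_{d-1}=\pm a\cup\partial\iota_d$ has a primitive $p\in C^{n+d-1}_b(\Gamma;V)$. Since $\partial p=0$, it suffices to replace $a_{d-1}$ by $a_{d-1}-p$, and $a_d$ by $0$.
\end{proof}

\begin{rmk}\label{restriction:rmk}
The restriction of a $1$-summable class to a subgroup $F<\Gamma$ is $1$-summable. Indeed, an $F$-equivariant map $\Gamma\to F$ induces an $F$-equivariant operator $\ell^1(\Gamma)\to\ell^1(F)$ of norm one which commutes with $\eps$.
\end{rmk}

\section{Straightenings}\label{str:sec}
Let $M=\tilM/\Gamma$ be a connected Riemannian $n$-manifold without boundary, $n\geq 2$, with universal covering $\tilM$.

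\begin{defn}
A \emph{real straightening} on $M$ is an equivariant, augmentation preserving chain map $\str$ from $\R[\Gamma^{\bullet+1}]$ to the complex of real $C^1$ singular chains of $\tilM$. It is \emph{bounded} if there is a constant $D$ such that
$$
\Bigl|\int_{\str(x)}\eta\,\Bigr|\leq D\,\|\eta\|_\infty
$$
for every $x\in\Gamma^{n+1}$ and every bounded smooth $n$-form $\eta$ on $\tilM$. In this case, if $\omega$ is a bounded smooth $n$-form on $M$ with lift $\widetilde\omega$, we denote by $[\omega]_b\in H^n_b(\Gamma)$ the class of the cocycle $x\mapsto\int_{\str(x)}\widetilde\omega$.
\end{defn}

A bounded straightening in the sense of~\cite[Definition 3.1]{BF} assigns a single $C^1$ simplex to each tuple of points of $\tilM$, equivariantly and compatibly with faces. The volumes of the straight $n$-simplices are required to be uniformly bounded, and singular simplices to be coherently homotopic to the straightenings of their tuples of vertices. By restricting to an orbit we get a bounded real straightening, which defines the same classes $[\omega]_b$ under the usual isomorphism $H^n_b(M)\cong H^n_b(\Gamma)$. Moreover, $\tilM$ is then acyclic over $\R$, because the identity of its singular complex factors up to homotopy through the acyclic complex $\R[\tilM^{\bullet+1}]$.

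\begin{proof}[Proof of Theorem~\ref{volume:thm}]
We first show that volume classes are $1$-summable, by decomposing the form as in~\cite[Lemma 4.1]{BF}. Let $(\chi_\gamma)_{\gamma\in\Gamma}$ be a locally finite smooth partition of unity on $\tilM$ with $\chi_\gamma=\chi_1\circ\gamma^{-1}$, and set
$$
a_0(x)=\sum_{\gamma\in\Gamma}\Bigl(\int_{\str(x)}\chi_\gamma\,\widetilde\omega\Bigr)\gamma\ \in L_0\ .
$$
This cochain is equivariant, and it is closed by Stokes' theorem. For a suitable choice of signs we have $\|a_0(x)\|=\int_{\str(x)}(\sum\pm\chi_\gamma)\,\widetilde\omega\leq D\|\omega\|_\infty$. Thus $[\omega]_b=[\eps a_0]$ lies in $\Ann^n_1(\Gamma)$ by Proposition~\ref{summable:prop}.

Conversely, let $\alpha=[\eps a_0]$ for a cocycle $a_0\in C^n_b(\Gamma;L_0)$, and let $\str$ come from a bounded straightening. Choose a small open ball $U\subset\tilM$ whose closure embeds in $M$. If $\eta$ is an $n$-form with compact support in $U$ and $v\in L_0$, then
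$$
I(\eta,v)(x)=\sum_{\gamma\in\Gamma}\Bigl(\int_{\str(x)}\gamma_*\eta\Bigr)\gamma v
$$
is a cocycle of norm at most $D\|\eta\|_\infty\|v\|$. Viewing $\eta$ as a form on $M$, we have $[\eps I(\eta,v)]=[\eps(v)\eta]_b$.

Since $\tilM$ is acyclic, $\str$ identifies $H^n(\Gamma;L_0)$ with the cohomology $H^n(M;L_0)$ with local coefficients. The complement of $U$ in $M$ has the homotopy type of an $(n-1)$-complex, so the map
$$
L_0\cong H^n(M,M\setminus U;L_0)\longrightarrow H^n(M;L_0)
$$
is onto. If we fix $\eta$ with integral $1$, this map sends $v$ to the class of $I(\eta,v)$. On the other hand, $I(d\psi,1)$ is a coboundary in $C^\bullet(\Gamma;L_0)$ for every $(n-1)$-form $\psi$ with compact support in $U$; here $1\in\Gamma\subset L_0$. We may therefore write
$$
a_0=I(\eta,v)+I(d\psi,1)+\delta u\ ,\qquad u\in C^{n-1}(\Gamma;L_0)\ ,
$$
where $\psi$ is chosen so that $\omega=\eps(v)\eta+d\psi$ is not identically zero. Note that $\delta u$ is bounded. Working one orbit at a time, we choose $u'\in C^{n-1}(\Gamma;L_0)$ with finitely supported values and with $\|u-u'\|\leq 1$. Then $\delta u'$ is bounded, and $\alpha=[\omega]_b+[\eps\delta u']$.

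We now absorb the last summand into the straightening. Take a smooth real $n$-chain $z$ in $\tilM$ with $\int_z\widetilde\omega=1$. Set $h(x)=\sum_\gamma u'(x)(\gamma)\,\gamma z$ for $x\in\Gamma^n$, and $h=0$ in the other degrees. Then $\str'=\str+\partial h+h\partial$ is a real straightening, and
$$
\str'(x)=\str(x)+\sum_{\gamma\in\Gamma}\delta u'(x)(\gamma)\,\gamma z\qquad\text{for}\ x\in\Gamma^{n+1}\ .
$$
Hence $\str'$ is bounded, and the volume class of $\omega$ with respect to $\str'$ is $\alpha$.
\end{proof}

\section{Cochains on words}\label{words:sec}

\subsection{Local cochains}
Let $A$ be a finite alphabet. Words over $A$ contain no inverse letters, and by a \emph{letter of} a word we always mean a letter together with its position. A \emph{cut} of a word is one of its two ends, or a gap between consecutive letters.

For $k\geq 1$, let $W_k(A)$ be the vector space with basis the symbols $\sigma=(w_1|\dots|w_k)$, where the $w_i$ are non-empty words. A symbol with an empty entry stands for $0$. If $x_0\leq\dots\leq x_k$ are cuts of a word, we write $[x_0,\dots,x_k]$ for the symbol formed by the subwords between consecutive cuts, and we extend this notation to cuts in any order by making it alternating. For $k\geq 2$ we have the bar differential $\partial=\sum_{i=0}^k(-1)^id_i$, where $d_i$ omits the cut $x_i$. A chain is \emph{balanced} if it is killed by the chain map $W_\bullet(A)\to W_\bullet(\{*\})$ which identifies all the elements of $A$.

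\begin{defn}
A \emph{local $k$-cochain} $f$ over $A$ assigns to each basis element $\sigma=(w_1|\dots|w_k)$ a real weight on every letter of the word $w_1\cdots w_k$. We denote by $\eps f(\sigma)$ the sum of the weights, and set $\|f\|=\sup_\sigma\|f(\sigma)\|_1$. The coboundary of $f$ is $\delta f(\sigma)=\sum_i(-1)^if(d_i\sigma)$, where weights on a subword are extended by zero.
\end{defn}

We will also use local cochains with weights on ordered pairs of letters, which are defined in the same way.

Let $F=F(A)$ be the free group on $A$. A cochain $u\in C^k(F;\R)$ is evaluated on $W_k(A)$ by $u(w_1|\dots|w_k)=u(1,w_1,\dots,w_1\cdots w_k)$. Then $|u(c)|\leq\|u\|\,\|c\|$ and $\delta u(c)=u(\partial c)$.

\subsection{From words to trees}
Let $T$ be a tree with directed edges. We denote by $C_\bullet(T)$ the complex of oriented chains of the full simplex on the vertices of $T$, and by $D_\bullet(T)$ the subcomplex spanned by the simplices whose vertices lie on a directed path. The following is a directed version of the retraction onto aligned chains of Bucher and Monod~\cite{BM19}.

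\begin{lemma}\label{tree:lem}
There are chain maps $\Theta\colon C_\bullet(T)\to D_\bullet(T)$ which restrict to the identity on $D_\bullet(T)$, commute with embeddings of directed trees, and whose norm in each degree $k\geq 2$ is bounded in terms of $k$ only.
\end{lemma}

\begin{proof}
For a finite directed tree, the simplicial complex of the subsets of directed paths is contractible. Indeed, the link of a leaf is a cone with apex the adjacent vertex, so leaves can be removed one by one without changing the homotopy type. Now let $Y$ be a finite set of vertices of $T$ which contains the branch points of its convex hull. Then $Y$ cuts this hull into segments, and those which are directed paths are the edges of a directed forest with vertex set $Y$. A subset of $Y$ lies on a directed path of $T$ if and only if it lies on one of this forest. Thus every cycle of positive degree of $D_\bullet(T)$ with vertices in $Y$ bounds a chain of $D_\bullet(T)$ with vertices in $Y$.

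Let $\Theta$ be the identity in degree $0$. Set $\Theta[x,y]=\sum_i[z_{i-1},z_i]$, where the points $x=z_0,\dots,z_m=y$ divide the geodesic from $x$ to $y$ into maximal coherently directed segments. If $\sigma$ is a triangle, then $\Theta\partial\sigma$ is a sum of at most six oriented edges, since the segments which avoid the centre of the tripod cancel in pairs.

We proceed by induction on $k\geq 2$. Let $\sigma$ be a $k$-simplex. If $\sigma\in D_k(T)$, set $\Theta\sigma=\sigma$. Otherwise, let $Y$ consist of the vertices of the cycle $\Theta\partial\sigma$ and of the branch points of their convex hull. Let $\Theta\sigma$ be the filling of $\Theta\partial\sigma$ of least Euclidean norm among the chains of $D_k(T)$ with vertices in $Y$. This rule is alternating and commutes with embeddings. By induction, $|Y|$ and $\|\Theta\partial\sigma\|$ are bounded in terms of $k$. There are only finitely many simplicial complexes with a given number of vertices, so $\|\Theta\sigma\|$ is bounded in terms of $k$ as well.
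\end{proof}

Suppose that the edges of $T$ are labelled by elements of $A$. Every directed path spells a word, so a local $k$-cochain $f$ assigns weights on the edges of $T$ to each element of $D_k(T)$. We set $f_T=f\circ\Theta$. For $k\geq 2$ the map $f\mapsto f_T$ commutes with $\delta$, and is bounded uniformly in $T$.

When $T$ is the Cayley tree of $F=F(A)$, we move the weight of each edge to its initial vertex. If $f$ is bounded and $k\geq 2$, we get an alternating cochain
$$
f_F\in C^k_b(F;L_0(F))\ ,\qquad\text{with}\quad \eps f_F=\eps f\quad\text{on}\ W_k(A)\ .
$$
Likewise, weights on pairs of letters give cochains with values in $L_1(F)$.

\subsection{From free groups to acylindrically hyperbolic groups}
We use two known results. First, if $\Gamma$ is acylindrically hyperbolic and $F$ is a finitely generated free group, then $\Gamma$ has a hyperbolically embedded subgroup $H\cong F\times K$ with $K$ finite (\cite[Theorem 6.14]{DGO} and~\cite[Theorem 1.2]{Osin}). Second, let $V$ be a normed $\Gamma$-module and let $\varphi\colon H\to V$ be a quasi-cocycle, meaning that $\varphi(gh)-\varphi(g)-g\varphi(h)$ is bounded. If $\varphi(h^{-1})=-h^{-1}\varphi(h)$ for all $h$, then $\varphi$ extends to a quasi-cocycle $\Gamma\to V$~\cite[Theorem 1.4]{HO}.

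The next lemma is a variant of the extension theorem of Frigerio, Pozzetti and Sisto~\cite{FPS}. We give a proof because we need exact compatibility with both differentials.

\begin{lemma}\label{ext:lem}
Let $F<\Gamma$ be as above. For $k\geq 2$ and $j\geq -1$ there are bounded linear maps $\ext$ from the alternating cochains in $C^k_b(F;L_j(F))$ to $C^k_b(\Gamma;L_j(\Gamma))$ which commute with $\delta$ and $\partial$. For $j=-1$, the restriction of $\ext(u)$ to $F$ is $u$.
\end{lemma}

\begin{proof}
Let $E_\bullet$ be the complex spanned by the oriented simplices whose vertices lie in a single left coset of $F$ in $\Gamma$. By coning in each coset, every cycle of positive degree of $E_\bullet$ bounds a chain of no larger norm. Let $V$ be the normed $\Gamma$-module of $1$-cycles of $E_\bullet$.

For $x\in H^{k+1}$, let $\bar x\in F^{k+1}$ be its projection. We set
$$
\tau_1(x)=\frac1{|K|}\sum_{\kappa\in K}\kappa\bigl([\bar x]-\mathrm{geo}(\bar x)\bigr)\in V\ ,\qquad
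\tau_k(x)=\frac1{|K|}\sum_{\kappa\in K}\kappa[\bar x]\in E_k\quad (k\geq 2)\ ,
$$
where $\mathrm{geo}(\bar x)$ is the sum of the oriented edges of the geodesic from $\bar x_0$ to $\bar x_1$ in the Cayley tree. These maps are $H$-equivariant and alternating, and $\partial\tau_k=\tau_{k-1}\partial$ for $k\geq 2$. In particular, the theorem of Hull and Osin applies to $h\mapsto\tau_1(1,h)$. So $\tau_1$ extends to a $\Gamma$-equivariant map $\Gamma^2\to V$ such that $\tau_1\partial$ is bounded on $\Gamma^3$.

We extend $\tau_k$, $k\geq 2$, by induction. On the $\Gamma$-orbits which meet $H^{k+1}$ it is determined by equivariance. In every other orbit we pick a tuple $x$, let $\tau_k(x)$ be a filling of the cycle $\tau_{k-1}\partial x$ of no larger norm, and extend equivariantly. The resulting maps $\tau_k\colon\Gamma^{k+1}\to E_k$ are bounded for $k\geq 2$, and still satisfy $\partial\tau_k=\tau_{k-1}\partial$.

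An alternating cochain $u\in C^k_b(F;L_j(F))$ extends uniquely to a $\Gamma$-equivariant linear map $E_k\to L_j(\Gamma)$, whose norm is $\|u\|$. Its composition with $\tau_k$ is the required cochain $\ext(u)$.
\end{proof}

\section{Suspension}\label{susp:sec}
In this section $A$ is a finite abelian group of order $q\geq 2$, and $B$ is the alphabet consisting of an opening bracket $\langle_p$ and a closing bracket $\rangle_p$ for every \emph{index} $p\in A$.

An \emph{arc} of a word $w$ over $B$ is a pair formed by an opening letter and a later closing letter of $w$, such that the word between them is correctly bracketed when the indices are ignored. Distinct arcs have no letter in common, and are either nested or disjoint. The arcs of a subword are the arcs of $w$ contained in it. An arc \emph{covers} the cuts which lie between its two letters.

\subsection{The suspension of a cocycle}
Let $\sigma=[x_0,\dots,x_{k+1}]$ be a basis element of $W_{k+1}(B)$, where $k\geq 1$ and $x_0<\dots<x_{k+1}$, and let $w$ be the word from $x_0$ to $x_{k+1}$. We define a $k$-chain over the alphabet of the arcs of $w$ by
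$$
S\sigma=\sum_{\pi\in\mathfrak S_k}\sgn(\pi)\,(u^\pi_1|\dots|u^\pi_k)\ .
$$
Here $u^\pi_j$ lists, from the inside out, the arcs of $w$ which cover $x_{\pi(1)},\dots,x_{\pi(j)}$ and, if $j<k$, do not cover $x_{\pi(j+1)}$.

\begin{lemma}\label{S:lem}
If $k\geq 2$, then $\partial S\sigma=-S\partial\sigma$.
\end{lemma}

\begin{proof}
Consider the tree whose vertices are the arcs of $w$ and a root $o$. From each arc we draw an edge, named after that arc, to the smallest arc enclosing it, or to $o$ if there is none. For a non-empty set $X$ of cuts, let $v(X)$ be the smallest arc covering $X$, or $o$ if there is none. The formula
$$
\sd(x_1,\dots,x_k)=\sum_{\pi\in\mathfrak S_k}\sgn(\pi)\,[v(x_{\pi(1)}),v(x_{\pi(1)},x_{\pi(2)}),\dots,v(x_1,\dots,x_k)]
$$
defines a chain map, namely the barycentric subdivision followed by $v$. The chain $S\sigma$ is obtained from it by appending the vertex $o$ and reading the edges between consecutive vertices. Therefore
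\begin{equation}\label{cone:eq}
\partial S\sigma=\sum_{i=1}^k(-1)^{i-1}Sd_i\sigma+(-1)^k\sum_{\pi\in\mathfrak S_k}\sgn(\pi)\,(u^\pi_1|\dots|u^\pi_{k-1})\ .
\end{equation}

We split the last sum according to $\pi(k)$. If $1<\pi(k)<k$, then $u^\pi_{k-1}$ is empty, since an arc covering $x_1$ and $x_k$ covers $x_{\pi(k)}$.

If $\pi(k)=k$, let $w'$ be the subword from $x_0$ to $x_k$. Then $u^\pi_{k-1}$ lists the arcs of $w'$ which cover $x_1,\dots,x_{k-1}$. If there are none, then these terms vanish, and so does $Sd_{k+1}\sigma$. If there is one, then it encloses all the arcs in $u^\pi_1,\dots,u^\pi_{k-2}$, so these lists may be computed in $w'$. In both cases the terms with $\pi(k)=k$ add up to $Sd_{k+1}\sigma$.

In the same way, the terms with $\pi(k)=1$ add up to $(-1)^{k-1}Sd_0\sigma$. The lemma follows by substituting in~\eqref{cone:eq}.
\end{proof}

Let $f$ be a local $k$-cochain over $A$. Its \emph{suspension} $\Sigma f$ is the local $(k+1)$-cochain over $B$ defined as follows. In each term of $S\sigma$ we read an arc with indices $p,p'$ as the letter $p+p'\in A$, and we apply $f$. This gives weights on the arcs of $w$, which we move to their opening letters. By construction and by Lemma~\ref{S:lem},
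\begin{equation}\label{Sigma:eq}
\|\Sigma f\|\leq k!\,\|f\|\ ,\qquad \delta\Sigma f=-\Sigma\delta f\ .
\end{equation}

\subsection{Random flags}
We now construct the chains on which suspended cocycles will be evaluated. We use a random tree with a planted path, a device familiar from branching processes (see e.g.~\cite{LPP}).

Fix integers $\lambda$ and $N$. In the applications $\lambda$ bounds the total length of the symbols in a given finite chain, and $o(1)$ refers to the limit $N\to\infty$ with $\lambda$ fixed. Let $Z_0$ be the empty word, and let $Z_s$ be the concatenation of $N$ \emph{blocks} $\langle\, Z_{s-1}\,\rangle$, for the moment without indices. A \emph{spine} of $Z_s$ consists of an arc and of all the arcs enclosing it. For $1\leq h\leq s$ there are $N^h$ spines with $h$ arcs.

Let $\sigma=(w_1|\dots|w_k)$ be a basis element of $W_k(A)$ of total length at most $\lambda$. Choose $s$ uniformly in $\{\lambda+1,\dots,\lambda+N\}$, and then choose uniformly a spine of $Z_s$ with $|w_1\cdots w_k|$ arcs. Label these arcs so that they spell $w_1\cdots w_k$ from the inside out, and give all the other arcs independent uniform labels in $A$. We turn the result into a word over $B$ by one of the following rules.
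\begin{itemize}
\item \emph{Splitting rule}: an arc with label $p$ receives the indices $p'$ and $p-p'$, where $p'\in A$ is uniform and is chosen independently for each arc.
\item \emph{Copying rule}: both letters of an arc with label $p$ receive the index $p$.
\end{itemize}
Let $m_k$ be the whole word and, for $0\leq i<k$, let $m_i$ be the subword strictly inside the arc which carries the first letter of $w_{i+1}$. Denote by $l_i$ and $r_i$ the two ends of $m_i$, so that
$$
l_k<\dots<l_0<r_0<\dots<r_k\ .
$$
Let $\mu_\sigma$ be the law of the \emph{flag} $m=(m_0\subset\dots\subset m_k)$. We write $d_jm$ for the flag obtained by forgetting $m_j$; for $j=k$, the letters outside $m_{k-1}$ are forgotten too.

\begin{lemma}\label{faces:lem}
Let $k\geq 2$ and $0\leq j\leq k$. With either rule, the $\ell^1$-distance between the law of $d_jm$ and $\mu_{d_j\sigma}$ is $o(1)$.
\end{lemma}

\begin{proof}
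For $0<j<k$ the two laws are equal. For $j=k$ they differ only in that the range of $s$ is shifted by $|w_k|$, so their distance is at most $2\lambda/N$.

Let $j=0$ and $h=|w_1|$. Given a flag $m'=(m_1\subset\dots\subset m_k)$ in the support of $\mu_{d_0\sigma}$, consider the spines of $m_1$ which spell $w_1$, and let $\mathcal O(m')$ be the set of the subwords strictly inside their innermost arcs. Under $\mu_\sigma$ we always have $m_0\in\mathcal O(d_0m)$, and
\begin{equation}\label{density:eq}
\mu_\sigma(m_0\subset m')=(q/N)^h\,\mu_{d_0\sigma}(m')\qquad\text{for}\ m_0\in\mathcal O(m')\ .
\end{equation}
Indeed, the spine is prolonged in one of $N^h$ ways, and $h$ labels are prescribed instead of being random. So the law of $d_0m$ has density
$$
(q/N)^h\,|\mathcal O(m')|=\frac1N\sum_{i=1}^NY_i
$$
with respect to $\mu_{d_0\sigma}$, where $Y_i$ is $q^h$ times the proportion of spines spelling $w_1$ among the spines with $h$ arcs in the $i$-th block of $m_1$. Under $\mu_{d_0\sigma}$, and given $s$, the $Y_i$ are independent, have mean $1$, and lie in $[0,q^h]$. Doob's $L^2$ inequality gives
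\begin{equation}\label{doob:eq}
\E\ \max_{0\leq i<N}\Bigl|\frac1N\sum_{i<\nu\leq N}(Y_\nu-1)\Bigr|\leq\frac{2q^h}{\sqrt N}\ .
\end{equation}
The case $i=0$ proves the lemma. The full estimate will be used in Section~\ref{proof:sec}.
\end{proof}

\subsection{The suspension of a chain}
The \emph{prism} of a flag $m$ is the chain
$$
\Pi(m)=\sum_{i=0}^k(-1)^i[l_0,\dots,l_i,r_i,\dots,r_k]\ .
$$
For $k\geq 2$, the usual prism identity reads
\begin{equation}\label{prism:eq}
\partial\Pi(m)=[r_0,\dots,r_k]-[l_0,\dots,l_k]-\sum_{j=0}^k(-1)^j\,\Pi(d_jm)\ .
\end{equation}
Using the splitting rule, we set $P\sigma=\E\,\Pi(m)\in W_{k+1}(B)$, where $m$ has law $\mu_\sigma$, and we extend $P$ linearly. Clearly $\|Pc\|\leq(k+1)\|c\|$ for a $k$-chain $c$.

\begin{lemma}\label{P:lem}
Let $k\geq 2$, and let $c\in W_k(A)$ be balanced. Then:
\begin{enumerate}
\item $\eps\Sigma f(Pc)=\eps f(c)$ for every local $k$-cochain $f$ over $A$;
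\item $Pc$ is balanced;
\item $\|\partial Pc\|\leq k\|\partial c\|+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $m$ be a flag in the support of $\mu_\sigma$. The cuts $l_i$ and $r_i$ are covered by the same arcs, namely by the arcs of the spine which spell $w_{i+1}\cdots w_k$. For $i<k$, the $i$-th simplex of $\Pi(m)$ spans the subword from $l_i$ to $r_k$. No arc of this subword covers its interior cut $r_i$, so $S$ kills this simplex.

The last simplex has cuts $l_k<\dots<l_0<r_k$. The only permutation contributing to $S$ is the one which lists the interior cuts as $l_0,\dots,l_{k-1}$, and its term reads $(w_1|\dots|w_k)$. Its sign is the product of $(-1)^k$ from the prism, of $(-1)^{k(k+1)/2}$ from sorting the cuts, and of $(-1)^{k(k-1)/2}$ from the permutation. This product is $1$, hence $\eps\Sigma f(\Pi(m))=\eps f(\sigma)$.

(2): The joint law of the positions of the cuts $l_i,r_i$ depends only on the lengths $|w_1|,\dots,|w_k|$.

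(3): The word from $l_k$ to $l_0$ contains only one letter of each arc of the spine. By the splitting rule, given $s$ and the spine, all the indices in this word are independent and uniform. Thus $\E[l_0,\dots,l_k]$ depends only on $|w_1|,\dots,|w_k|$, and the same holds for $\E[r_0,\dots,r_k]$. Since $c$ is balanced, the first two terms of~\eqref{prism:eq} do not contribute to $\partial Pc$. By Lemma~\ref{faces:lem} we get $\|\partial Pc+P\partial c\|=o(1)$.
\end{proof}

\begin{prop}\label{local:prop}
For every $n\geq 2$ there are a finite abelian group $A$, of order at least $2$, and a bounded linear map $t\mapsto f_t$ from $\ell^\infty$ to the bounded local $n$-cocycles over $A$, with the following property. For every $j\geq 1$ and every $\theta>0$ there is a balanced chain $c\in W_n(A)$ such that
$$
\|c\|\leq 4\cdot n!\ ,\qquad\|\partial c\|<\theta\ ,\qquad\eps f_t(c)=t_j\quad\text{for every}\ t\in\ell^\infty\ .
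$$
\end{prop}

\begin{proof}
For $n=2$ we take $A=\mathbb Z/3\mathbb Z=\{0,1,2\}$ and use counting functions in the style of Brooks~\cite{Brooks}. Consider the words $10^j2$, $j\geq 1$, formed by the letter $1$, then $j$ zeros, then the letter $2$. Let $\phi_t(w)$ put the weight $t_j$ on the first letter of each occurrence of $10^j2$ in $w$, and set $f_t=-\delta\phi_t$. Then $f_t(u|v)$ records the occurrences which cross the cut between $u$ and $v$. There is at most one, so $\|f_t\|\leq\|t\|_\infty$. For a positive integer $R$ we set
$$
z(u)=\frac1R\sum_{i=1}^R(u^i|u)\ ,\qquad y(u,v)=(u|v)-z(u)-z(v)+z(uv)\ .
$$
Since $\partial z(u)=(u)+\bigl((u)-(u^{R+1})\bigr)/R$, we have $\|\partial y(u,v)\|\leq 6/R$. The chain
$$
c=y(10^j,2)-y(0^{j+1},0)
$$
is balanced, and satisfies $\|c\|\leq 8$ and $\|\partial c\|\leq 12/R$. The only term of $c$ whose cut is crossed by an occurrence is $(10^j|2)$, so $\eps f_t(c)=t_j$.

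To pass from $n$ to $n+1$ we replace $A$ by $B$, endowed with any structure of abelian group, and $f_t$ by $\Sigma f_t$. We take a chain $c$ as in the statement with $\|\partial c\|<\theta/n$, and replace it by $Pc$ for large $N$. The required properties follow from~\eqref{Sigma:eq} and Lemma~\ref{P:lem}.
\end{proof}

\section{Annihilating classes in every degree}\label{proof:sec}
We can now prove Theorem~\ref{main:thm}. Let $\Gamma$ be acylindrically hyperbolic, let $n\geq 2$, and let $A$ and $f_t$ be given by Proposition~\ref{local:prop}.

\subsection{The map $\Phi$}
We embed $F=F(A)$ in $\Gamma$ as in Lemma~\ref{ext:lem}, and set
$$
\Phi(t)=[\eps\,\ext((f_t)_F)]\ .
$$
This map is linear and bounded. Its values are $1$-summable, so they lie in $\Ann^n_1(\Gamma)$. Every representative of the restriction of $\Phi(t)$ to $F$ has the form $u=\eps(f_t)_F+\delta b$ with $b$ bounded. Evaluating on a chain $c$ as in Proposition~\ref{local:prop}, we get
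$$
|t_j|\leq 4\cdot n!\,\|u\|+\theta\,\|b\|\ .
$$
Since $\theta$ and $j$ are arbitrary, and restriction does not increase the seminorm, we conclude that $\|\Phi(t)\|\geq\|t\|_\infty/(4\cdot n!)$.

\subsection{The map $\Psi$}
From now on $B$ is the alphabet of brackets over $A$, and $F=F(B)$ is embedded in $\Gamma$ as in Lemma~\ref{ext:lem}.

An arc of a word $w$ over $B$ is \emph{foldable} if its two letters have the same index, and the same is true of every arc inside it. Consider the segment with a vertex for each cut of $w$ and an edge for each letter. We label each edge by its index, and direct opening letters to the left and closing letters to the right. Let $T_w$ be obtained by identifying the two edges of each foldable arc. If we proceed from the inside out, each identification folds two edges with a common origin. Hence $T_w$ is a directed tree labelled by $A$. If $w'$ is a subword of $w$, then the natural map $T_{w'}\to T_w$ is injective on edges, so it is an embedding.

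We define a local $n$-cochain $g_t$ over $B$. Let $\sigma=[x_0,\dots,x_n]$ be a basis element spanning the word $w$, and let $\bar x_i$ be the image of $x_i$ in $T_w$. Then $(f_t)_{T_w}[\bar x_0,\dots,\bar x_n]$ is a system of weights on the edges of $T_w$. We obtain $g_t(\sigma)$ by placing the weight of each edge on the leftmost letter of $w$ which represents it. By Lemma~\ref{tree:lem}, the linear map $t\mapsto g_t$ is bounded.

\begin{lemma}\label{fold:lem}
There is an alternating cocycle $e\in C^{n+1}_b(F;L_1(F))$ such that $\delta(g_t)_F=\partial e$.
\end{lemma}

\begin{proof}
Let $\sigma$ be a basis element of $W_{n+1}(B)$ spanning the word $w$. Since $\Theta$ commutes with embeddings and $(f_t)_{T_w}$ is a cocycle, the weights $\delta g_t(\sigma)$ push forward to zero on the edges of $T_w$. So $\delta g_t(\sigma)$ is, in a unique way, a linear combination of the differences $\partial(y,y')=y'-y$, where $(y,y')$ ranges over the foldable arcs of $w$. The coefficients define a local cochain $e'$ with weights on pairs of letters, such that $\partial e'=\delta g_t$ and $\|e'\|=\|\delta g_t\|/2<\infty$. The values of $\delta e'$ are supported on foldable arcs, and $\partial\delta e'=\delta\delta g_t=0$. By uniqueness, $\delta e'=0$. We may thus take $e=e'_F$.
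\end{proof}

By Lemmas~\ref{ext:lem} and~\ref{fold:lem}, the formula
$$
\Psi(t)=[\eps\,\ext((g_t)_F)]
$$
defines a bounded linear map whose values are $2$-summable. By Proposition~\ref{summable:prop} they lie in $\Ann^n_2(\Gamma)$.

\subsection{The distance from the $1$-summable classes}
We now use random flags with the copying rule. For a basis element $\sigma$ of $W_k(A)$ we set $\Lambda\sigma=\E[l_0,\dots,l_k]\in W_k(B)$, and we extend $\Lambda$ linearly. For every $c\in W_n(A)$ we have
\begin{equation}\label{Lambda:eq}
\|\Lambda c\|\leq\|c\|\ ,\qquad\|\partial\Lambda c\|\leq\|\partial c\|+o(1)\ ,\qquad\eps g_t(\Lambda c)=\eps f_t(c)\ .
\end{equation}
The second relation follows from Lemma~\ref{faces:lem}. For the third one, note that all the arcs of $m_n$ are foldable. So the images of $l_0,\dots,l_n$ in $T_{m_n}$ lie in this order on a directed path, which they divide into the words $w_1,\dots,w_n$, and $\Theta$ fixes the simplex which they span.

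In contrast, $1$-summable classes almost vanish on $\Lambda c$ when $\partial c$ is small. The reason is that the prism joins the left side of a flag to its right side, while the values of a summable cocycle on the two sides are concentrated in different parts of $F$.

\begin{lemma}\label{sides:lem}
Let $\zeta\in C^n_b(F;L_0(F))$ be an alternating cocycle, and let $c\in W_n(A)$. Then
$$
|\eps\zeta(\Lambda c)|\leq n\,\|\zeta\|\,\|\partial c\|+o(1)\ .
$$
\end{lemma}

\begin{proof}
We lay the largest word of a flag along a directed path of the Cayley tree of $F$, so that cuts become elements of $F$, and~\eqref{prism:eq} holds for oriented chains on $F$. For a non-empty subword $v$ with ends $l<r$, define $\xi_v\colon F\to[0,1]$ by
$$
\xi_v(\gamma)=\frac{d(\gamma',r)}{d(l,r)}\ ,
$$
where $\gamma'$ is the point of the segment from $l$ to $r$ which is nearest to $\gamma$. We regard $\xi_v$ as a functional on $L_0(F)$. By equivariance, the pairings below do not depend on where the path starts.

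For a basis element $\rho$ of $W_{n-1}(A)$ of total length at most $\lambda$, we set $G(\rho)=\E\,\xi_{m_0}(\zeta(\Pi(m)))$, where $m$ has law $\mu_\rho$. Then $|G(\rho)|\leq n\|\zeta\|$. It is therefore enough to show that
\begin{equation}\label{G:eq}
\eps\zeta(\Lambda\sigma)=-\sum_{j=0}^n(-1)^jG(d_j\sigma)+o(1)
\end{equation}
for every basis element $\sigma=(w_1|\dots|w_n)$ occurring in $c$. Let $m$ have law $\mu_\sigma$. Since $\zeta$ is a cocycle, \eqref{prism:eq} gives
\begin{equation}\label{sides:eq}
\zeta(l_0,\dots,l_n)-\zeta(r_0,\dots,r_n)=-\sum_{j=0}^n(-1)^j\zeta(\Pi(d_jm))\ .
\end{equation}
We apply $\xi_{m_0}$ to this identity and take expectations.

\emph{The left-hand side.} Condition on $s$, on the spine, and on the letters outside $m_0$, and translate so that $l_0=1$. Then $\zeta(l_0,\dots,l_n)$ is a fixed element of $L_0(F)$, while the first letters of the $N$ blocks of $m_0$ have independent uniform indices. For a fixed $\gamma\in F$, the geodesic from $1$ to $\gamma$ contains the first edge of the $i$-th block with probability at most $q^{-i}$. Hence
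$$
\E\,(1-\xi_{m_0}(\gamma))\leq\frac1N\sum_{i\geq 1}q^{-i}\leq\frac1N\ .
$$
It follows that $\E\,\xi_{m_0}(\zeta(l_0,\dots,l_n))$ differs from $\eps\zeta(\Lambda\sigma)$ by at most $\|\zeta\|/N$. If we translate so that $r_0=1$ and use the last letters of the blocks, we get $\E\,\xi_{m_0}(\gamma)\leq 1/N$ instead. So $|\E\,\xi_{m_0}(\zeta(r_0,\dots,r_n))|\leq\|\zeta\|/N$.

\emph{The faces with $j\geq 1$.} The smallest word of $d_jm$ is still $m_0$. By Lemma~\ref{faces:lem}, $\E\,\xi_{m_0}(\zeta(\Pi(d_jm)))=G(d_j\sigma)+o(1)$.

\emph{The face with $j=0$.} We keep the notation of the proof of Lemma~\ref{faces:lem}. By~\eqref{density:eq},
$$
\E\,\xi_{m_0}(\zeta(\Pi(d_0m)))=\E\,\bar\xi(\zeta(\Pi(m')))\ ,\qquad\bar\xi=(q/N)^h\sum_{v\in\mathcal O(m')}\xi_v\ ,
$$
where $m'=(m_1\subset\dots\subset m_n)$ has law $\mu_{d_0\sigma}$. Suppose that the point of $m_1$ nearest to $\gamma$ lies in the $i$-th block. Then $\xi_v(\gamma)=1$ for $v$ in a later block, and $\xi_v(\gamma)=0$ for $v$ in an earlier one. Therefore
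$$
0\leq\bar\xi(\gamma)-\frac1N\sum_{i<\nu\leq N}Y_\nu\leq\frac{q^h}N\ ,\qquad 0\leq\xi_{m_1}(\gamma)-\frac{N-i}N\leq\frac1N\ .
$$
By~\eqref{doob:eq} we obtain $\E\,\|\bar\xi-\xi_{m_1}\|_\infty=o(1)$. Since $m_1$ is the smallest word of $m'$, the expectation for this face is $G(d_0\sigma)+o(1)$.

Inserting these estimates in~\eqref{sides:eq} we get~\eqref{G:eq}.
\end{proof}

Finally, let $\alpha\in\Ann^n_1(\Gamma)$. By Proposition~\ref{summable:prop} and Remark~\ref{restriction:rmk}, its restriction to $F$ is $[\eps\zeta]$ for an alternating cocycle $\zeta\in C^n_b(F;L_0(F))$. Every representative of the restriction of $\Psi(t)-\alpha$ has the form
$$
u=\eps(g_t)_F-\eps\zeta+\delta b
$$
with $b$ bounded. We take $c$ as in Proposition~\ref{local:prop}, evaluate $u$ on $\Lambda c$, and let $N\to\infty$. By~\eqref{Lambda:eq} and Lemma~\ref{sides:lem},
$$
|t_j|\leq 4\cdot n!\,\|u\|+\theta\,\bigl(n\|\zeta\|+\|b\|\bigr)\ .
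$$
As $\theta$ and $j$ are arbitrary, we have $\|\Psi(t)-\alpha\|\geq\|t\|_\infty/(4\cdot n!)$, and Theorem~\ref{main:thm} is proved.

\end{document}
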